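\documentclass[10pt,a4paper,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Solitary waves of the higher-order nonlinear Schr\"odinger equation with derivative non-Kerr terms: Removal of the parametric constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{42.81.Dp, 05.45.Yv, 42.65.Tg}

\begin{abstract}
We show that the higher-order nonlinear Schr\"odinger (HNLS) equation with derivative non-Kerr terms has solitary waves for almost every choice of its five real coefficients, whereas waves with a linear phase are confined to a hypersurface. The waves form continuous families that reach arbitrarily short durations. They are bright or dark according to the sign of one combination of the quintic coefficients, and the excluded coefficients are listed explicitly. On open sets of coefficients we also obtain chirped bright, dark and periodic waves in closed form, with third-order dispersion retained. For an imaginary Raman coefficient we give an exact front and prove that bright pulses of permanent form exist under stated parametric conditions.
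\end{abstract}
\maketitle

An optical soliton keeps its shape because dispersion and nonlinearity cancel each other. For picosecond pulses in a Kerr fiber this balance is expressed by the nonlinear Schr\"odinger (NLS) equation \cite{HT}. It needs no tuning of the fiber, since the pulse adjusts its own power and width. Femtosecond pulses obey instead the HNLS equation \cite{KH}
\begin{equation}
E_z=i(a_1E_{tt}+a_2|E|^2E)+a_3E_{ttt}+a_4(|E|^2E)_t+a_5E(|E|^2)_t ,
\label{hnls}
\end{equation}
where $E$ is the envelope, $z$ the distance and $t$ the retarded time. The coefficients $a_1,\dots,a_5$ measure group velocity dispersion (GVD), self phase modulation, third-order dispersion (TOD), self steepening and self-frequency shift. Most analytical work takes $a_5$ real, although intrapulse Raman scattering corresponds to an imaginary $a_5$. For sub-10-fs pulses in highly nonlinear glasses, Choudhuri and Porsezian \cite{CP12,CP} added the quintic counterparts of the three nonlinear terms:
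\begin{equation}
\begin{split}
E_z={}&i(a_1E_{tt}+a_2|E|^2E)+a_3E_{ttt}+a_4(|E|^2E)_t+a_5E(|E|^2)_t\\
&+ia_6|E|^4E+a_7(|E|^4E)_t+a_8E(|E|^4)_t .
\end{split}
\label{model}
\end{equation}

In Ref.~\cite{CP} bright, dark and periodic waves of Eq.~(\ref{model}) were found with a linear phase, for real coefficients tied together by equalities. The case of imaginary $a_5$ was left open. Dark-in-the-bright and multipole waves \cite{CP12,TAG}, and chirped waves of a septic extension \cite{TBMB}, have also been reported under special parametric conditions. When TOD is neglected, the phase equation can be integrated and gives a chirp with terms proportional and inversely proportional to the intensity \cite{Vyas,Alka}. We borrow that form of chirp below. Kruglov and Triki \cite{KT} found linear-phase waves in a model that has fourth-order dispersion but no $a_7$ or $a_8$.

With TOD, a bright pulse is in resonance with linear waves, so it is an embedded soliton \cite{CMYK} and need not survive a change of the coefficients. For the cubic equation (\ref{hnls}), continuous families of embedded solitons are known from exact solutions, numerics and perturbation theory about the complex modified Korteweg--de Vries equation \cite{PT,YA,Yang}. Our existence proofs use a limit of the same kind, together with the reflection argument familiar from Ref.~\cite{CMYK}. A true Raman term usually makes the frequency of a pulse drift \cite{Gordon}. It is known to support fronts \cite{AH}, and to allow stationary pulses when gain and filtering or inhomogeneous dispersion are added \cite{FC,GM}.

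The coefficients of a real waveguide will not satisfy an exact equality. It is therefore important to know whether Eq.~(\ref{model}) has solitary waves without one, and to our knowledge this has not been settled. In this Letter we prove that, for real coefficients, dark solitary waves exist whenever $a_3(5a_7+4a_8)<0$. Bright ones exist whenever $a_3(5a_7+4a_8)>0$, apart from an explicit sequence of ratios $a_8/a_7$. Nothing is required of $a_4$, $a_5$ or $a_6$. We also find closed-form waves that are subject to inequalities only, and we construct waves with imaginary $a_5$.

We use the scaling $E=b_1\Psi$, $z=b_2\xi$, $t=b_3\tau$ of Ref.~\cite{CP}, with $b_1^2=a_1^3/(a_2a_3^2)$, $b_2=a_3^2/a_1^3$ and $b_3=a_3/a_1$. It gives
\begin{equation}
\begin{split}
\Psi_\xi={}&i(\Psi_{\tau\tau}+|\Psi|^2\Psi)+\Psi_{\tau\tau\tau}+\alpha_1(|\Psi|^2\Psi)_\tau+\alpha_2\Psi(|\Psi|^2)_\tau\\
&+i\alpha_3|\Psi|^4\Psi+\alpha_4(|\Psi|^4\Psi)_\tau+\alpha_5\Psi(|\Psi|^4)_\tau ,
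\end{split}
\label{scaled}
\end{equation}
where
\[
(\alpha_1,\alpha_2)=\frac{a_1}{a_2a_3}(a_4,a_5),\qquad
\alpha_3=\frac{a_1^3a_6}{a_2^2a_3^2},\qquad
(\alpha_4,\alpha_5)=\frac{a_1^4}{a_2^2a_3^3}(a_7,a_8).
\]
We look for travelling waves
\begin{equation}
\Psi=u(\chi)\,e^{i[(k-2/27)\xi-\tau/3]},\qquad \chi=\tau+(v+\tfrac13)\xi ,
\label{ansatz}
\end{equation}
with $v$ and $k$ real and $u$ \emph{complex}. The exponential removes the GVD term. Writing $\rho=|u|^2$, we obtain
\begin{equation}
u'''+(f-v)u'+g\rho'u+i(h-k)u=0,
\label{ode}
\end{equation}
with
\begin{gather*}
f=\alpha_1\rho+\alpha_4\rho^2,\qquad g=\alpha_1+\alpha_2+2(\alpha_4+\alpha_5)\rho,\qquad h=h_1\rho+h_2\rho^2,\\
h_1=1-\alpha_1/3,\qquad h_2=\alpha_3-\alpha_4/3 .
\end{gather*}
The scaling assumes $a_3\ne0$ and $a_1a_2>0$. If $a_1a_2<0$, one reverses the signs in the definitions of $b_1^2$, $\alpha_1$ and $\alpha_2$ and arrives at Eq.~(\ref{ode}) with $h_1=-1-\alpha_1/3$. The derivations below are unaffected. We abbreviate
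\[
A=\tfrac12(3\alpha_1+2\alpha_2),\qquad B=\tfrac13(5\alpha_4+4\alpha_5),
\]
and treat real and complex coefficients in turn.

\medskip\noindent
{\bf Case 1: Real coefficients.} Let us first see why a linear phase forces a constraint. For $u={\cal P}(\chi)e^{iw\chi}$, with ${\cal P}$ real and not constant, the real part of Eq.~(\ref{ode}), integrated once, and the imaginary part read
\[
{\cal P}''=(v+3w^2){\cal P}-\tfrac23A{\cal P}^3-\tfrac35B{\cal P}^5+{\rm const},\qquad
3w{\cal P}''+[w(f-v-w^2)+h-k]{\cal P}=0 .
\]
Eliminating ${\cal P}''$ leaves a polynomial in ${\cal P}$ that must vanish identically. Its cubic and quintic terms give $h_1=2(\alpha_1+\alpha_2)w$ and $5h_2=2(5\alpha_4+6\alpha_5)w$. Hence
\begin{equation}
5(\alpha_1+\alpha_2)h_2=(5\alpha_4+6\alpha_5)h_1 ,
\label{constraint}
\end{equation}
which is Eq.~(5a) of Ref.~\cite{CP} cleared of denominators. Away from this hypersurface every solitary wave of the form (\ref{ansatz}) must be chirped.

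To allow for chirp we introduce $J={\rm Im}(u^*u')$ and $K=|u'|^2$, so that
\begin{equation}
u^*u'=\tfrac12\rho'+iJ,\qquad u^*u''=\tfrac12\rho''-K+iJ',\qquad \rho'^2=4(\rho K-J^2).
\label{bilinear}
\end{equation}
Multiplication by $u^*$ shows that, where $\rho>0$, Eq.~(\ref{ode}) is equivalent to the pair
\begin{gather}
(\rho''-3K-v\rho+A\rho^2+B\rho^3)'=0,\label{re}\\
J''-{\rm Im}(u'^*u'')+(f-v)J+(h-k)\rho=0.\label{im}
\end{gather}
We now take
\begin{equation}
u=\sqrt{\rho}\,e^{i\theta},\qquad \theta'=\frac{j}{\rho}+w+m\rho ,
\label{chirp}
\end{equation}
where $\rho>0$ moves as an anharmonic oscillator,
\begin{equation}
\rho'^2=4W(\rho),\qquad \rho''=2\dot W(\rho),\qquad
W=-j^2+2{\cal E}\rho+a\rho^2-b\rho^3-c\rho^4 .
\label{osc}
\end{equation}
A dot denotes $d/d\rho$. Then $J=j+w\rho+m\rho^2$, and $K=(W+J^2)/\rho$ is the cubic polynomial $\sum K_l\rho^l$ with
\begin{equation}
K_0=2{\cal E}+2jw,\qquad K_1=a+w^2+2jm,\qquad K_2=2wm-b,\qquad K_3=m^2-c .
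\label{Kl}
\end{equation}
From Eqs.~(\ref{bilinear}) and (\ref{osc}) we have $\rho''=2(K+\rho\dot K-2J\dot J)$ and
\[
{\rm Im}(u'^*u'')=\frac1\rho\Big[\tfrac12\rho'J'-J\big(\tfrac12\rho''-K\big)\Big]=2K\dot J-J\dot K .
\]
The denominator has cancelled, so Eqs.~(\ref{re}) and (\ref{im}) become polynomial identities:
\begin{gather}
2\rho\dot K-K-4J\dot J-v\rho+A\rho^2+B\rho^3={\rm const},\label{repoly}\\
8m(\rho K-J^2)+(2\rho\dot J+J)\dot K-4J\dot J^2+(f-v)J+(h-k)\rho=0.\label{impoly}
\end{gather}
Equation (\ref{repoly}) requires
\begin{equation}
K_1=v+4w^2+8jm,\qquad 3K_2=12wm-A,\qquad 5K_3=8m^2-B .
\label{three}
\end{equation}
The constant term of Eq.~(\ref{impoly}) is $j(K_1-v-4w^2-8jm)$, which already vanishes. With the help of Eq.~(\ref{three}), the coefficients of $\rho^4$, $\rho^3$, $\rho^2$ and $\rho$ give
\begin{subequations}\label{four}
\begin{gather}
m(23K_3-24m^2+\alpha_4)=0,\label{foura}\\
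w(9K_3+24m^2+\alpha_4)=m(6A-\alpha_1)-h_2,\label{fourb}\\
12mK_1+j(3K_3-24m^2+\alpha_4)=(2A-\alpha_1)w-h_1,\label{fourc}\\
k=8mK_0+2wK_1+j(2K_2-24wm+\alpha_1).\label{fourd}
\end{gather}
\end{subequations}
For $m=j=0$, Eqs.~(\ref{fourb}) and (\ref{fourc}) both fix $w$, and we return to the constraint (\ref{constraint}). For $m\neq0$ the second of them fixes $K_1$ instead, and no constraint arises.

Indeed, Eq.~(\ref{foura}) and the last relation in (\ref{three}) give $K_3=(\alpha_4+\alpha_5)/2$ and determine $m^2$. Solving the remaining equations in order, we find
\begin{equation}
\begin{gathered}
m=\pm\sqrt{\frac{25\alpha_4+23\alpha_5}{48}},\qquad
w=\frac{m(8\alpha_1+6\alpha_2)-h_2}{2(9\alpha_4+8\alpha_5)},\\
c=\frac{\alpha_4-\alpha_5}{48},\qquad b=\frac A3-2wm,\qquad a=a_*+\mu j,\qquad v=a-3w^2-6jm,\\
a_*=\frac{2(\alpha_1+\alpha_2)w-h_1}{12m}-w^2,\qquad \mu=-\frac{5\alpha_4+3\alpha_5}{24m},
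\end{gathered}
\label{par}
\end{equation}
with $k$ given by Eq.~(\ref{fourd}). We have thus shown the following. \emph{Let $25\alpha_4+23\alpha_5>0$ and $9\alpha_4+8\alpha_5\neq0$, and let $\alpha_1,\alpha_2,\alpha_3$ be arbitrary. For either sign of $m$ and any real $j$ and ${\cal E}$, every positive solution of Eq.~(\ref{osc}) with the constants (\ref{par}) gives an exact solution of Eq.~(\ref{scaled}).}

\medskip\noindent
{\bf Bright solitary wave.} For $j={\cal E}=0$, the reciprocal intensity $y=1/\rho$ obeys $y'^2=4(a_*y^2-by-c)$. Therefore
\begin{equation}
\rho=\frac{2a_*}{b+\Delta\cosh(2\sqrt{a_*}\,\chi)},\qquad \Delta=\sqrt{b^2+4a_*c},
\label{bright}
\end{equation}
provided that $a_*>0$, $b^2+4a_*c>0$ and $b+\Delta>0$. The phase $\theta=w\chi+m\int\rho\,d\chi$ is elementary. For $c>0$, for instance,
\[
\theta=w\chi+\frac{m}{\sqrt c}\arctan\left[\sqrt{\frac{\Delta-b}{\Delta+b}}\,\tanh(\sqrt{a_*}\,\chi)\right].
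\]
As an example, $(\alpha_1,\dots,\alpha_5)=(0,0,1,3,0)$ with $m=-5/4$ gives $w=b=k=0$, $c=1/16$ and $a_*=v=1/15$, so that
\[
u=\Big(\frac{16}{15}\Big)^{1/4}{\rm sech}^{1/2}\Big(\frac{2\chi}{\sqrt{15}}\Big)
\exp\Big[-5i\arctan\tanh\frac{\chi}{\sqrt{15}}\Big].
\]
These coefficients violate Eq.~(\ref{constraint}). All our conditions are strict inequalities, so the wave (\ref{bright}) exists on a nonempty open set in the five-dimensional space of coefficients.

\medskip\noindent
{\bf Dark solitary wave.} We choose a background $\rho_0>0$, put $j=s\rho_0$, and ask that
\[
W=(\rho-\rho_0)^2\big[-c\rho^2-(b+2c\rho_0)\rho-s^2\big].
\]
The constant, cubic and quartic terms agree with Eq.~(\ref{osc}), and the linear term defines ${\cal E}$. The quadratic term gives an equation for $s$,
\begin{equation}
s^2+\mu\rho_0s=3c\rho_0^2+2b\rho_0-a_* .
\label{seq}
\end{equation}
Suppose that it has a real root $s\ne0$ for which $\eta^2\equiv-3c\rho_0^2-b\rho_0-s^2>0$. The square bracket in $W$ equals $-s^2$ at $\rho=0$ and $\eta^2$ at $\rho=\rho_0$, so it has one simple zero in between. This zero is the minimum intensity. The substitution $y=1/(\rho_0-\rho)$ yields
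\begin{equation}
\rho=\rho_0-\frac{2\eta^2}{\sqrt{\tilde b^2+4c\eta^2}\,\cosh(2\eta\chi)-\tilde b},\qquad \tilde b=b+4c\rho_0 .
\label{dark}
\end{equation}

These conditions hold on every sufficiently large background if $0<\alpha_4<\alpha_5<\frac32\alpha_4$, whatever $\alpha_1$, $\alpha_2$ and $\alpha_3$ may be. To see this, note that in this range $c<0$ and
\[
\mu^2+12c=\frac{25\alpha_4^2+6\alpha_4\alpha_5-15\alpha_5^2}{3(25\alpha_4+23\alpha_5)}>0 .
\]
The equation $s_1^2+\mu s_1-3c=0$ then has two distinct real roots with product $-3c>0$. The one of smaller modulus satisfies $0<s_1^2<-3c$. As $\rho_0\to\infty$, Eq.~(\ref{seq}) has a real root with $s/\rho_0\to s_1$, and $\eta^2/\rho_0^2\to-3c-s_1^2>0$.

\medskip\noindent
{\bf Periodic wave.} If $W$ is positive between two simple zeros $0<\rho_1<\rho_2$, the intensity oscillates between them according to
\begin{equation}
\rho=\rho_1+\frac{\dot W(\rho_1)}{\wp(\chi)-\ddot W(\rho_1)/6},
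\label{periodic}
\end{equation}
where the Weierstrass function $\wp$ has the invariants of the quartic $4W$ \cite{WW}. Such zeros are available whenever the pulse (\ref{bright}) exists. For $j=0$ and small ${\cal E}<0$, one lies near $-2{\cal E}/a_*$ and the other near the peak intensity, and both persist for small $j$. This gives a two-parameter family of chirped waves with periodic intensity.

\medskip\noindent
{\bf Short pulses with arbitrary coefficients.} To go beyond the range of the closed forms, we put
\[
u=\epsilon^{-1/2}U(x),\qquad x=\chi/\epsilon,\qquad v=V/\epsilon^2,\qquad k=\lambda/\epsilon^3 .
\]
The parameter $\epsilon>0$ is the duration of the pulse. No coefficient of the medium is assumed to be small. With $R=|U|^2$, and with primes now denoting $d/dx$, Eq.~(\ref{ode}) becomes
\begin{equation}
\begin{split}
&U'''-VU'+\alpha_4(R^2U)'+\alpha_5(R^2)'U\\
&\qquad+\epsilon\big[\alpha_1(RU)'+\alpha_2R'U+ih_2R^2U\big]+i\epsilon^2h_1RU=i\lambda U .
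\end{split}
\label{short}
\end{equation}
This equation is regular at $\epsilon=0$. It is invariant under translations, constant phase rotations and the reflection $U(x)\to U^*(-x)$. For $\epsilon=\lambda=0$ its real solutions satisfy
\begin{equation}
U''-VU+\gamma U^5={\rm const},\qquad \gamma=\alpha_4+\tfrac45\alpha_5 .
\label{limit}
\end{equation}
We shall continue the right half of a solitary wave of Eq.~(\ref{limit}) to $\epsilon>0$ and complete it by reflection.

The first step is the standard stable-manifold construction \cite{CL}, which we spell out because the background is not hyperbolic. Let $p$ denote the parameters to be varied. Suppose that a real constant $U_\infty$ solves the equation for all $p$. Suppose also that at $p=p_0$ the equation has real coefficients and a real solution $Q$ on the whole line, with $(Q,Q',Q'')\to(U_\infty,0,0)$ exponentially as $x\to+\infty$. \emph{Then for $p$ near $p_0$ there are solutions $U(x;p)$ on $x\ge-1$, smooth in $p$, with $U(x;p_0)=Q$. The vector $(U-U_\infty,U',U'')$ and its $p$ derivatives decay exponentially, uniformly in $p$. Moreover $U$ is real whenever the equation has real coefficients.}

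To prove this, regard $y=(U-U_\infty,U',U'')$ as a vector in $\mathbb R^6$ and write $y'=Ly+N(y,p)$. Here $N$ is a polynomial with $N(0,p)=0$ and $\partial_yN(0,p_0)=0$. Let $y_0$ correspond to $Q$, and let $\Pi$ be the spectral projection of $L$ for the eigenvalues with negative real part. Choose $\delta>0$ smaller than the moduli of these real parts and than the decay rate of $y_0$. For $x\geq X$ consider
\begin{equation}
y(x)=e^{L(x-X)}\Pi y_0(X)+\int_X^xe^{L(x-x')}\Pi N\,dx'-\int_x^\infty e^{L(x-x')}(1-\Pi)N\,dx' .
\label{LP}
\end{equation}
The kernel of the last integral grows at most polynomially. Both integral operators are therefore bounded, independently of $X$, in the norm $\sup_{x\ge X}e^{\delta(x-X)}|y(x)|$. For $X$ large and $p$ near $p_0$, the right side is a contraction of a small ball and depends smoothly on $p$. Its fixed point solves the differential equation, is smooth in $p$ in this norm, and equals $y_0$ at $p_0$. When the coefficients are real, the map commutes with complex conjugation, so the fixed point is real by uniqueness. Smooth dependence on initial data extends the solution back to $x=-1$.

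\medskip\noindent
{\bf Family of dark solitary waves.} Let $\gamma<0$. We set $\lambda=\epsilon h_2+\epsilon^2h_1$, so that $U_\infty=1$ solves Eq.~(\ref{short}) for all $p=(V,\epsilon)$. At $p_0=(\gamma,0)$ we have the kink
\begin{equation}
Q=\frac{\sqrt2\,\tanh(\sqrt{|\gamma|}\,x)}{\sqrt{3-\tanh^2(\sqrt{|\gamma|}\,x)}},
\label{kink}
\end{equation}
which satisfies $Q''=\gamma(Q-Q^5)$. We seek a point $x_0$, a phase $\vartheta$ and a value of $V$ such that $\tilde U=e^{i\vartheta}U(x;p)$ obeys
\begin{equation}
{\rm Re}\,\tilde U(x_0)={\rm Im}\,\tilde U'(x_0)={\rm Re}\,\tilde U''(x_0)=0 .
\label{darkmatch}
\end{equation}
If these conditions hold, the solution $-\tilde U^*(2x_0-x)$ has the same Cauchy data at $x_0$ as $\tilde U$. It then continues $\tilde U$ to the whole line, with $|\tilde U|\to1$ at both ends.

At $\epsilon=0$ the function $U$ is real, and its limit at $+\infty$ shows that the constant in Eq.~(\ref{limit}) is $\gamma-V$. The three expressions in (\ref{darkmatch}) reduce to
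\[
U\cos\vartheta,\qquad U'\sin\vartheta,\qquad (VU-\gamma U^5+\gamma-V)\cos\vartheta .
\]
They vanish at $(x_0,\vartheta,V)=(0,0,\gamma)$, where their differentials are
\[
dU=Q'(0)\,dx_0+\partial_VU\,dV,\qquad Q'(0)\,d\vartheta,\qquad \gamma\,dU-dV .
\]
These are independent because $Q'(0)\neq0$. The implicit function theorem now solves Eq.~(\ref{darkmatch}) for all small $\epsilon$.

\emph{Hence, for all real coefficients with $5\alpha_4+4\alpha_5<0$, there is an $\epsilon_0>0$ such that Eq.~(\ref{scaled}) has a dark solitary wave of background intensity $1/\epsilon$ for every $0<\epsilon<\epsilon_0$. Its rescaled profile tends uniformly to (\ref{kink}) as $\epsilon\to0$.}

\medskip\noindent
{\bf Family of bright solitary waves.} Let $\gamma>0$, $V=1$, $U_\infty=0$ and $p=(\lambda,\epsilon)$. At $p_0=(0,0)$ we have
\begin{equation}
Q=Q_0\,{\rm sech}^{1/2}2x,\qquad Q_0=(3/\gamma)^{1/4},\qquad Q''=Q-\gamma Q^5 .
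\label{Q}
\end{equation}
From now on $J={\rm Im}(U^*U')$. It suffices to find $x_0$ and $\lambda$ near zero with
\begin{equation}
R'(x_0)=J'(x_0)=0 .
\label{brightmatch}
\end{equation}
Indeed, after a phase rotation that makes $U(x_0)$ positive, these conditions say that $U'(x_0)$ is imaginary and $U''(x_0)$ is real. The solution $U^*(2x_0-x)$ then continues $U$ to a pulse that decays at both ends. Since $J\equiv0$ at $p_0$, the Jacobian of (\ref{brightmatch}) with respect to $(x_0,\lambda)$ is $(Q^2)''(0)\,\partial_\lambda J'(0)$. The first factor is negative. The second is given by an integral of Melnikov type, which can be evaluated exactly.

Let $\phi$ be the imaginary part of the derivative of $U$ with respect to one parameter at $p_0$. By Eq.~(\ref{short}),
\begin{equation}
\phi'''+(\alpha_4Q^4-1)\phi'+(\alpha_4+\alpha_5)(Q^4)'\phi=SQ,
\label{lin}
\end{equation}
where $S=1$ if the parameter is $\lambda$. The function $Q$ solves the homogeneous equation, so the order can be lowered. The corresponding derivative of $J$ is $G=Q\phi'-Q'\phi$. We multiply Eq.~(\ref{lin}) by $Q$, subtract $\phi$ times the equation for $Q$, and use
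\[
Q\phi'''-Q'''\phi=G''-(Q'G'-Q''G)/Q .
\]
The result is
\begin{equation}
\Big(\frac{G'}{Q}\Big)'+n\,{\rm sech}^2(2x)\,\frac GQ=SQ,\qquad
n=\frac{3(\alpha_4-\gamma)}{\gamma}=-\frac{12\alpha_5}{5\alpha_4+4\alpha_5}.
\label{G}
\end{equation}

The homogeneous form of Eq.~(\ref{G}) is $Z''+\tanh(2x)Z'+n\,{\rm sech}^2(2x)Z=0$. Its coefficients approach those of $Z''+Z'=0$ exponentially, so $Z$ and $Z'$ are bounded for $x\ge0$. On the other hand, $G/Q=\phi'-(Q'/Q)\phi$ and $G'/Q=\phi''-(Q''/Q)\phi$ tend to zero. Green's identity therefore gives, for every homogeneous solution $Z$,
\begin{equation}
Z'(0)G(0)-Z(0)G'(0)=Q_0\int_0^\infty ZSQ\,dx .
\label{green}
\end{equation}
In the variable $\zeta=\tanh^22x$ the homogeneous equation is hypergeometric,
\[
\zeta(1-\zeta)Z_{\zeta\zeta}+\big(\tfrac12-\tfrac54\zeta\big)Z_\zeta+\tfrac{n}{16}Z=0 .
\]
With $\sigma_\pm=(1\pm\sqrt{1+4n})/8$, its even and odd solutions are, for $x\geq0$,
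\[
Z_e={}_2F_1(\sigma_+,\sigma_-;\tfrac12;\zeta),\qquad
Z_o=\zeta^{1/2}\,{}_2F_1(\sigma_++\tfrac12,\sigma_-+\tfrac12;\tfrac32;\zeta).
\]
We need the classical integral \cite{GR}
\begin{equation}
\int_0^1\zeta^{C-1}(1-\zeta)^{P-1}\,{}_2F_1(\sigma,\sigma';C;\zeta)\,d\zeta
=\frac{\Gamma(C)\Gamma(P)\Gamma(C+P-\sigma-\sigma')}{\Gamma(C+P-\sigma)\Gamma(C+P-\sigma')},
\label{gauss}
\end{equation}
valid when $C$, $P$ and $C+P-\sigma-\sigma'$ have positive real parts. Here $Q=Q_0(1-\zeta)^{1/4}$ and $dx=d\zeta/[4\zeta^{1/2}(1-\zeta)]$. Taking $Z=Z_e$ and $S=1$ in Eq.~(\ref{green}), and $C=\frac12$, $P=\frac14$ in Eq.~(\ref{gauss}), we get
\begin{equation}
\partial_\lambda J'(0)=-\frac{\pi\,\Gamma(\frac14)\,Q_0^2}{4\,\Gamma(\frac34-\sigma_+)\,\Gamma(\frac34-\sigma_-)} .
\label{melnikov}
\end{equation}
This vanishes only if $\sigma_+=\frac34+l$ with $l=0,1,2,\dots$, that is, if
\begin{equation}
\frac{\alpha_5}{\alpha_4}=-\frac{5n}{4n+12}\quad{\rm with}\quad n=(4l+2)(4l+3)=6,\,42,\,110,\dots
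\label{exceptional}
\end{equation}
For all other coefficients the implicit function theorem solves Eq.~(\ref{brightmatch}) for small $\epsilon$.

\emph{Hence, for all real coefficients with $5\alpha_4+4\alpha_5>0$ that do not satisfy (\ref{exceptional}), there is an $\epsilon_0>0$ such that Eq.~(\ref{scaled}) has an exponentially localized bright solitary wave with $v=1/\epsilon^2$ for every $0<\epsilon<\epsilon_0$. Its rescaled profile tends uniformly to (\ref{Q}) as $\epsilon\to0$.}

The excluded ratios $-\frac56,-\frac76,\dots$ decrease to $-\frac54$, and none of them occurs when $\alpha_5\ge0$. The bright and dark families together cover the whole space of real coefficients except for a subset of countably many hyperplanes.

As a check, the parameter $\epsilon$ has $S=-h_2Q^4$. Equation (\ref{gauss}) with $P=\frac54$ then gives
\[
\lambda=\frac{5h_2\,\epsilon}{5\alpha_4+6\alpha_5}+O(\epsilon^2).
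\]
On the hypersurface (\ref{constraint}) this agrees with the exact linear-phase relations $k=2w(v+4w^2)$ and $5h_2=2(5\alpha_4+6\alpha_5)w$.

\medskip\noindent
{\bf Case 2: Imaginary Raman coefficients.} We now replace $\alpha_2$ by $\alpha_2+ir_1$ and $\alpha_5$ by $\alpha_5+ir_2$ in Eq.~(\ref{scaled}). All symbols remain real, and $A$, $B$, $\gamma$ and $n$ keep their definitions. A purely imaginary $a_5$ corresponds to $\alpha_2=0$, $r_1\neq0$. The left side of Eq.~(\ref{ode}) gains the term $i(r_1\rho+r_2\rho^2)'u$.

For $r_2=0$ the calculation of Case 1 yields an exact front. Take $j={\cal E}=0$ and $\rho'=2\rho(\eta-\nu\rho)$, which is Eq.~(\ref{osc}) with $a=\eta^2$, $b=2\eta\nu$ and $c=-\nu^2$. Along this profile the Raman term only changes $h_1$ into $h_1+2r_1\eta$ and $h_2$ into $h_2-2r_1\nu$. Assume $\alpha_5>\alpha_4$, in addition to the two conditions stated after Eq.~(\ref{par}). Then $m$ is unchanged, and
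\[
\nu=\pm\sqrt{\frac{\alpha_5-\alpha_4}{48}},\qquad
w=\frac{m(8\alpha_1+6\alpha_2)-h_2+2r_1\nu}{2(9\alpha_4+8\alpha_5)},\qquad
\eta=\frac{A-6wm}{6\nu}.
\]
Equation (\ref{fourc}) leaves the single relation
\begin{equation}
12m(\eta^2+w^2)=2(\alpha_1+\alpha_2)w-h_1-2r_1\eta .
\label{frontcond}
\end{equation}
When it holds and $\eta\nu>0$, we obtain the solution
\begin{equation}
u=\sqrt{\frac{\eta}{2\nu}(1+\tanh\eta\chi)}\;
\exp\Big[iw\chi+\frac{im}{2\nu}\ln\big(1+e^{2\eta\chi}\big)\Big],
\label{front}
\end{equation}
with $v=\eta^2-3w^2$ and $k=2w(\eta^2+w^2)$. An example with purely imaginary $a_5$ is $(\alpha_1,\dots,\alpha_5)=(1,0,-\frac{85}{16},-\frac7{16},\frac{41}{16})$ and $r_1=\frac{17}3$, for which $m=-1$, $\nu=\frac14$, $w=0$ and $\eta=1$.

\medskip\noindent
{\bf Bright solitary wave with Raman scattering.} The left side of Eq.~(\ref{short}) now contains $i(\epsilon r_1R+r_2R^2)'U$, which breaks the reflection used above. Another reflection is available when
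\begin{equation}
h_1=h_2=0,\qquad{\rm that\ is,}\qquad \alpha_1=3,\quad \alpha_4=3\alpha_3 .
\label{case2}
\end{equation}
These are the conditions of the second case of Ref.~\cite{CP}. For $\lambda=0$ every term of the equation then has an odd number of derivatives, so $U(x)\to U(-x)$ is a symmetry even for complex coefficients. A decaying solution on the half line extends to a bright pulse as soon as $U'(x_0)=0$. Near the peak this is equivalent to $R'(x_0)=J(x_0)=0$.

Let $\gamma>0$ and $V=1$, fix $r_1\neq0$, and apply the construction (\ref{LP}) to the pulse (\ref{Q}) with $p=(\epsilon,r_2)$. Because $(Q^2)''(0)\neq0$, the equation $R'(x_0)=0$ defines a smooth function $x_0(p)$. It remains to make ${\cal J}(p)=J(x_0(p);p)$ vanish. At $p_0=(0,0)$ we have ${\cal J}=0$, and each first derivative of ${\cal J}$ equals the corresponding $G(0)$. The sources in Eq.~(\ref{lin}) are $S=-r_1(Q^2)'$ for $\epsilon$ and $S=-(Q^4)'$ for $r_2$. Since $Z_o(0)=0$ and $Z_o'(0)=2$, Eq.~(\ref{green}) gives
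\begin{equation}
{\cal J}=\tfrac12Q_0\,(\epsilon r_1I_1+r_2I_2)+O(\epsilon^2+r_2^2).
\label{balance}
\end{equation}
Here, by Eq.~(\ref{gauss}) with $C=\frac32$ and $P=(2q+1)/4$,
\begin{equation}
I_q=-\int_0^\infty Z_o\,(Q^{2q})'Q\,dx
=\frac{q\,Q_0^{2q+1}\,\Gamma(\frac32)\,\Gamma(\frac{2q+1}4)\,\Gamma(\frac{q+1}2)}
{2\,\Gamma(\frac{2q+5}4-\sigma_+)\,\Gamma(\frac{2q+5}4-\sigma_-)} .
\label{Iq}
\end{equation}
If $n<42$, the numbers $\sigma_\pm$ are either complex conjugates or real and less than $\frac74$. In both situations $I_1$ and $I_2$ are positive. The equation ${\cal J}=0$ can then be solved for $\epsilon$, with the result
\begin{equation}
\epsilon=-\frac{I_2}{I_1}\,\frac{r_2}{r_1}+O(r_2^2).
\label{width}
\end{equation}

\emph{Thus, let Eq.~(\ref{case2}) hold, with $5\alpha_4+4\alpha_5>0$ and $n<42$. For any $\alpha_2$, any $r_1\neq0$ and every sufficiently small $r_2$ of the opposite sign, there is a bright solitary wave of the form (\ref{ansatz}), whose duration is given by Eq.~(\ref{width}).} Its spectrum does not drift. For $\alpha_2=\alpha_5=0$, where both $a_5$ and $a_8$ are purely imaginary, $I_2/I_1=3\pi Q_0^2/10$.

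The quintic Raman term is not indispensable. Put $r_2=0$, fix $\alpha_4>0$, and take $p=(\epsilon,\alpha_5)$ near $(0,-\frac76\alpha_4)$, where $\gamma=\alpha_4/15$ and $n=42$. At $\epsilon=0$ the solution $U$ is real and decays. By Eq.~(\ref{limit}) it is a translate of (\ref{Q}) for each $\alpha_5$, and ${\cal J}=0$. The quotient ${\cal J}/\epsilon$ therefore extends continuously to $\epsilon=0$, where it equals $\frac12Q_0r_1I_1$ by the calculation just given. The factor $1/\Gamma(\frac74-\sigma_+)$ makes $I_1$ change sign as $\alpha_5$ crosses $-\frac76\alpha_4$, so the intermediate value theorem gives a zero of ${\cal J}$ for every small $\epsilon$.

\emph{Hence, under Eq.~(\ref{case2}) with $\alpha_4>0$, for any $\alpha_2$, any $r_1\ne0$ and every sufficiently small $\epsilon>0$, there is a real $\alpha_5$ near $-\frac76\alpha_4$ for which a bright solitary wave of duration $\epsilon$ exists with $r_2=0$.} This includes the situation left open in Ref.~\cite{CP}, where $a_5$ is imaginary and all other coefficients are real.

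\medskip
We close with the meaning of these results for a waveguide. In the original variables, $\gamma$ has the sign of $a_3(5a_7+4a_8)$, and $n=-12a_8/(5a_7+4a_8)$. Our existence conditions for the real model thus involve only TOD and the two derivative non-Kerr terms. The chalcogenide estimates of Ref.~\cite{CP} have $a_3>0$, $a_7\approx-2.1$ and $a_8\approx11.4$, the last two in W$^{-2}$\,fs/km. They satisfy $5a_7+4a_8>0$ and $a_8>0$. Bright solitary waves therefore continue to exist when all the coefficients are changed slightly and independently, although a generic change of this kind violates Eq.~(\ref{constraint}) and removes every linear-phase solitary wave.

Several questions remain open. We have not studied stability. We have not estimated $\epsilon_0$, which matters in practice because an envelope equation loses its validity for pulses shorter than an optical cycle. The closed forms (\ref{bright}), (\ref{dark}), (\ref{periodic}) and (\ref{front}) involve no such threshold. The existence proofs do not decide the case $\gamma=0$ or the ratios (\ref{exceptional}), and the Raman results still require relations among the coefficients.

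In conclusion, the parametric constraints on solitary waves of the HNLS equation with real derivative non-Kerr terms come from the assumption of a linear phase. Once chirp is allowed, continuous families of bright or dark solitary waves exist for almost all coefficients, and on open sets of coefficients bright, dark and periodic waves can be written in closed form. With an imaginary Raman coefficient, and under the conditions given above, the model supports exact fronts and bright pulses that propagate without frequency drift.

\end{document}
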